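\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Poisson Boundary of Random Growing Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Poisson boundary, or equivalently the tail $\sigma$-algebra, of the ordered preferential attachment tree with an arbitrary weight function.

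Rudas and T\'oth described the long-term shape of this tree by a random measure $\mu$, which records the limiting proportion of descendants of each vertex. We prove that this description is complete: whenever the proportions exist and are positive, every tail event of the growth process is an event about $\mu$. This covers all bounded degree models and all sublinear and affine weight functions. For a general weight function without explosion we give explicit generators of the tail $\sigma$-algebra. In the presence of explosion we show that it is generated by the final infinite tree.
\end{abstract}

\section{Introduction}

In a preferential attachment tree, vertices arrive one at a time, and each newcomer picks as its parent an existing vertex with probability proportional to $w(k)$, where $k$ is the current number of children of that vertex. The \emph{weight function} $w$ is the parameter of the model. A constant $w$ gives the random recursive tree, affine functions give trees of Barab\'asi--Albert type \cite{BA}, and nonlinear functions lead to a wide range of other behaviour \cite{OS,RTV}.

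Under a Malthusian condition, the local statistics of the tree have deterministic limits \cite{RTV}. The global shape stays random, since a vertex that is successful early keeps a large share of the population forever. Rudas and T\'oth \cite{RT} collected the limiting shares of all vertices into a random measure $\mu$, proposed it as the object that captures the long-term structure of the tree, and computed its entropy and dimension when the degrees are bounded.

Does $\mu$ capture all of the long-term structure? The information that a Markov chain never loses is its tail $\sigma$-algebra. For a chain that grows by one vertex per step, this is the same as the Poisson boundary, which describes the bounded harmonic functions. So the precise question is whether $\mu$ generates the tail $\sigma$-algebra.

For affine weights, the sizes of the subtrees evolve as independent P\'olya urns, and the boundary can be computed explicitly \cite{EGW}. For other weights the growth rate of a subtree depends on its shape as well as on its size, and this structure is lost. There are also further candidates for persistent information: corrections to the laws of large numbers, the outcome of the race between the degrees, and the limits of the many martingales of the associated branching process. Already in a two-colour urn, the limiting proportions can be constant while the tail $\sigma$-algebra is not trivial \cite{Fr}.

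We identify the boundary for every weight function.
\begin{enumerate}
\item Whenever the limiting shares exist and are positive, $\mu$ generates the tail $\sigma$-algebra.
\item Whenever the continuous-time model does not explode, the tail $\sigma$-algebra is generated by one explicit number for each vertex, the asymptotic time lag of its subtree. The measure $\mu$ need not exist for this.
\item Whenever the continuous-time model explodes, the tail $\sigma$-algebra is generated by the final infinite tree.
\end{enumerate}
For example, if $w(k)=(k+1)^\alpha$, then the boundary is $\mu$ for $\alpha\le1$ and the final tree for $\alpha>1$. In the first case it follows that $\mu$ is an asymptotically sufficient statistic: a large tree and its limiting measure contain the same information about the beginning of the process.

The first two results come from a single principle. If the birth time of every vertex is observed with an error, and the errors have exponential tails and are generated in the same way by each subtree, then the observations determine every tail event. The main tool in its proof is a coupling controlled by a martingale of hazard rates. We assume no monotonicity, regularity or growth condition on $w$. As in \cite{RT}, the trees are ordered, so the birth order of siblings is part of the state.

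Section~\ref{sec:notation} defines the model, states the results and discusses earlier work. Section~\ref{sec:main} gives the main argument and proves the first two results, using four lemmas whose proofs are postponed to Section~\ref{sec:aux}. Section~\ref{sec:explosive} treats the explosive case.

\section{Notation, Definitions and Results}\label{sec:notation}

Let $K\in\{2,3,\dots\}\cup\{\infty\}$ be the maximal number of children, and let $\II$ be the set of integers $i$ with $1\le i\le K$. Vertices are the finite words $x\in\cN=\bigcup_{n\ge0}\II^n$. The empty word $\emptyset$ is the root, $xi$ is the $i$-th child of $x$, and the length $|x|$ is the \emph{generation} of $x$. The descendants of $x$, including $x$ itself, are the words $xy$ with $y\in\cN$.

A vertex $x\neq\emptyset$ can only be born after its \emph{predecessor} $x^-$, defined by
\[
(y1)^-=y,\qquad (yi)^-=y(i-1)\quad(i\ge2).
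\]
We call $x$ a \emph{successor} of $x^-$. The successors of a vertex are its first child and, if it has one, its next sibling. This makes $\cN$ into a tree in a second way. The distance from the root in this second tree is the \emph{depth} $d(x)$, which equals the sum of the letters of $x$. At most $2^m$ vertices have depth $m$. The \emph{branch} $\cN[x]$ consists of $x$, its successors, their successors, and so on.

A \emph{finite tree} is a finite set $D\ni\emptyset$ that is closed under taking predecessors. We write
\[
\partial D=\{x\notin D: x^-\in D\},\qquad D_m=\{x:d(x)\le m\}.
\]
All $\sigma$-algebras are completed by the null sets.

\subsection{The Model}

\subsubsection{Continuous Time}

A weight function is any choice of numbers $w(k)\in(0,\infty)$ for $0\le k<K$. If $K<\infty$, we put $w(K)=0$. For $x=yi$ let $a_x=w(i-1)$. Let $\sigma_x$, $x\ne\emptyset$, be independent exponential variables with rates $a_x$. The birth times and the tree at time $t$ are
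\[
\tau_\emptyset=0,\qquad \tau_x=\tau_{x^-}+\sigma_x,\qquad \Upsilon(t)=\{x:\tau_x\le t\}.
\]
If a random variable $\xi$ is a function of $(\sigma_y)_{y\neq\emptyset}$, then $\xi^x$ denotes the same function of $(\sigma_{xy})_{y\ne\emptyset}$. The variables $\xi^x$ with $|x|=n$ are independent copies of $\xi$, and they are independent of $(\tau_y)_{|y|\le n}$.

\subsubsection{Discrete Time}

Let $S_n$ be the time at which the tree reaches $n$ vertices, so that $S_1=0$, and let $T_n=\Upsilon(S_n)$. Then $(T_n)$ is the preferential attachment tree. It is the Markov chain that moves from $G$ to $G\cup\{x\}$, for $x\in\partial G$, with probability $a_x/W(G)$, where
\[
W(G)=\sum_{x\in\partial G}a_x .
\]
Given this chain, the times $S_{n+1}-S_n$ are independent and exponential with rates $W(T_n)$. The chain is a function of $(\sigma_x)_{x\ne1}$, because $\sigma_1$ delays all births by the same amount.

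Our object of study is the tail $\sigma$-algebra
\[
\cT=\bigcap_n\sigma(T_n,T_{n+1},\dots).
\]
For a finite tree $G$ we write $\PP_G=\PP(\,\cdot\mid T_{|G|}=G)$. Under $\PP_G$ the chain is grown from the seed $G$.

\subsection{Known Results}\label{sec:known}

The model \emph{explodes} if $S_\infty=\lim S_n$ is finite. This has probability $0$ or $1$, since the vertices $2,12,112,\dots$ start independent copies of the process.

The following result, from \cite{Ne} and \cite{Do}, is needed only to supply examples; see also \cite{RTV}. Suppose that
\[
\widehat\varrho(\lambda)=\sum_{j\in\II}\prod_{i=0}^{j-1}\frac{w(i)}{\lambda+w(i)}
\]
takes a value in $(1,\infty)$ at some $\lambda>0$, and let $\lambda^*$ solve $\widehat\varrho(\lambda^*)=1$. Suppose also that $\Xi=\sum_{j\in\II}e^{-\lambda^*\tau_j}$ satisfies $\EE\,\Xi\log^+\Xi<\infty$. Then
\begin{equation}\label{eq:malthus}
e^{-\lambda^*t}|\Upsilon(t)|\to\Theta\in(0,\infty)\qquad\text{almost surely.}
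\end{equation}
These hypotheses hold if $K<\infty$, if $w(k)=o(k)$, and if $w$ is affine. In each case the moment condition follows from Minkowski's inequality,
\[
\|\Xi\|_2\le\sum_{j\in\II}\prod_{i=0}^{j-1}\Big(\frac{w(i)}{2\lambda^*+w(i)}\Big)^{1/2}<\infty .
\]

\subsection{Limiting Objects}

The \emph{limiting share} of a vertex $x$ is
\[
\Delta_x=\lim_{n\to\infty}\frac1n\,\big|\{y:xy\in T_n\}\big|,
\]
provided that the limit exists. If all the limits exist, there is a unique probability measure $\mu$ on the finite and infinite words that gives mass $\Delta_x$ to the words beginning with $x$. For $K<\infty$ this is the measure of \cite{RT}. Under \eqref{eq:malthus} we have
\begin{equation}\label{eq:delta}
\Delta_x=e^{-\lambda^*\tau_x}\,\Theta^x/\Theta>0 .
\end{equation}

Next, if $x$ is the $n$-th vertex to be born, put $C(x)=\sum_{k<n}1/W(T_k)$. This is the birth time of $x$ as estimated from the discrete chain. Without explosion every vertex is born at some step, and we define the \emph{lag} of $x$ by
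\begin{equation}\label{eq:lag}
\Lambda_x=\lim_{j\to\infty}2^{-j}\sum_{y\in\{1,2\}^j}\big(C(xy)-C(y)\big).
\end{equation}

Finally, the \emph{final tree} is $T_\infty=\bigcup_nT_n$. Without explosion it is all of $\cN$.

\subsection{Results}

\begin{theorem}\label{thm:measure}
Let $w$ be any weight function for which all the limits $\Delta_x$ exist and are positive almost surely. Then
\[
\cT=\sigma(\mu).
\]
In particular, this holds for every $w$ when $K<\infty$, for every $w$ with $w(k)=o(k)$, and for every affine $w$.
\end{theorem}

\begin{theorem}\label{thm:lag}
Let $w$ be any weight function for which the model does not explode. Then the limits \eqref{eq:lag} exist almost surely, and
\[
\cT=\sigma(\Lambda_x:x\in\cN).
\]
\end{theorem}

\begin{theorem}\label{thm:explosive}
Let $w$ be any weight function for which the model explodes. Then
\[
\cT=\sigma(T_\infty).
\]
\end{theorem}

Positivity cannot be omitted from Theorem~\ref{thm:measure}. If $w(k)=(k+1)^\alpha$ with $\alpha>2$, then all but finitely many vertices of $T_\infty$ are children of a single vertex \cite{OS}. The measure $\mu$ is then the point mass at that vertex, and it does not determine $T_\infty$.

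\begin{corollary}\label{cor:sufficient}
Let $X$ be $\mu$, $(\Lambda_x)_{x\in\cN}$ or $T_\infty$, under the hypothesis of the corresponding theorem.
\begin{enumerate}
\item The bounded harmonic functions of $(T_n)$ are exactly the functions $G\mapsto\EE_Gf(X)$ with $f$ bounded and measurable.
\item If the event $E$ depends on finitely many steps of the chain, then $\PP(E\mid T_n)\to\PP(E\mid X)$ almost surely.
\item For any two seeds $G$ and $G'$,
\[
\lim_{n\to\infty}\big\|\PP_G(T_n\in\cdot)-\PP_{G'}(T_n\in\cdot)\big\|_{\rm TV}
=\big\|\PP_G(X\in\cdot)-\PP_{G'}(X\in\cdot)\big\|_{\rm TV}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $h$ is bounded and harmonic, then $h(T_n)$ converges to a $\cT$-measurable limit $f(X)$, and $h(G)=\EE_Gf(X)$. The converse follows from the Markov property, since $X$ is $\cT$-measurable.

If $U$ is a bounded function of finitely many steps, then for large $n$
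\[
\EE(U\mid T_n)=\EE(U\mid T_n,T_{n+1},\dots),
\]
and this converges to $\EE(U\mid\cT)=\EE(U\mid X)$ almost surely and in $L^1$. For the second statement take $U=\ind_E$. For the third take $U=\mathrm d\PP_G/\mathrm d\PP-\mathrm d\PP_{G'}/\mathrm d\PP$.
\end{proof}

\subsection{Related Work}

The boundary theory of growth processes goes back to the treatment of P\'olya's urn by Blackwell and Kendall \cite{BK}. The closest earlier work is that of Evans, Gr\"ubel and Wakolbinger \cite{EGW}. They compute the Doob--Martin boundary of \emph{trickle-down processes}, in which a new vertex is routed from the root by independent urn schemes. Their examples include binary search trees, random recursive trees and nested Chinese restaurant processes, and the affine case of Theorem~\ref{thm:measure} is essentially contained in their work. See \cite{Gr} for further examples and applications, and \cite{Zh} for a recent boundary classification on a graph of rooted trees. We know of no earlier identification of the boundary for non-affine preferential attachment.

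Limit measures of branching Markov chains on general state spaces are constructed in \cite{CH,KW}. Kaimanovich and Woess \cite{KW} also comment on the difficulty of identifying the full tail boundary when the state space is infinite.

The limit in the third part of Corollary~\ref{cor:sufficient} is the analogue for ordered trees of the distance between seeds introduced in \cite{BMR}. For unlabelled trees with affine weights, the positivity of that distance is studied in \cite{BMR,CDKM,MM}. Our concern is different: we identify the statistic that attains the distance.

Several ideas in the proof come from elsewhere. Whether noisy observations far from the root are as good as exact ones is the question of robust reconstruction on trees \cite{JM,MNS}. Our coupling was suggested by disagreement percolation \cite{BM} and by cluster swapping for convex gradient models \cite{Sh}. The proof of Lemma~\ref{lem:tight} is a variant of the tightness argument of Dekking and Host \cite{DH}.

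\section{Main Line of the Proof}\label{sec:main}

\subsection{Idea of the Proof}

Without explosion, a tail event of the chain does not depend on any finite set of birth times. On the other hand, \eqref{eq:delta} gives
\[
-\frac1{\lambda^*}\log(\Theta\Delta_x)=\tau_x-\frac1{\lambda^*}\log\Theta^x .
\]
So, up to one common shift, $\mu$ tells us every birth time with an error. We show that such observations determine every event that is independent of the values of finitely many birth times.

We first discard some information, adding more noise so that the errors have a log-concave density. Conditionally on the degraded observations, each birth has a nondecreasing hazard rate. We then take two conditionally independent samples of the early history and extend them so that, with high probability, all birth times at a large depth differ by at most $\eps$. This works because the differences between the hazard rates of the two samples add up to a nonnegative martingale, which a persistent discrepancy would force to fluctuate too often. Finally, the relevant tail variables are approximated by Lipschitz functions of the distant birth times. They therefore nearly agree in the two samples, which means that they are nearly determined by the observations.

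\subsection{Conditioning on the Distant Births}

Define the tail $\sigma$-algebra of the field of birth times by
\[
\cB=\bigcap_m\sigma(\tau_x:d(x)\ge m).
\]
For $x\ne\emptyset$ put $c_x=a_x-\sum_{y:\,y^-=x}a_y$. For a finite tree $D$ and $b\in(0,\infty)^{\partial D}$, let $Q_{D,b}$ be the probability measure on vectors $(t_x)_{x\in D\setminus\{\emptyset\}}$ with density proportional to
\begin{equation}\label{eq:gibbs}
\exp\Big(-\sum_{x\in D\setminus\{\emptyset\}}c_xt_x\Big)\prod_{x\in D\setminus\{\emptyset\}}\ind\{t_{x^-}<t_x\}\prod_{x\in\partial D}\ind\{t_{x^-}<b_x\},
\end{equation}
where $t_\emptyset=0$. Multiplying the exponential densities shows that $Q_{D,b}$, with $b=(\tau_x)_{x\in\partial D}$, is the conditional law of the birth times in $D$ given all the other birth times.

A \emph{test function on $D$} is a function of $(t_x)_{x\in D\setminus\{\emptyset\}}$ that takes values in $[0,1]$, is nondecreasing in each variable, and is $1$-Lipschitz for the maximum norm. It is also a test function on every larger tree. A product of test functions is a multiple of a test function. By the monotone class theorem, the variables $\phi(\tau)$, over all finite trees and test functions $\phi$, span a dense subspace of $L^1$ of the process.

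\begin{lemma}\label{lem:lipschitz}
For every test function $\phi$ on $D$,
\[
|Q_{D,b}\phi-Q_{D,b'}\phi|\le\max_{x\in\partial D}|b_x-b'_x| .
\]
\end{lemma}

\begin{proof}
We use Preston's inequality \cite{Pr}: if two probability densities on $\RR^d$ satisfy $p(s\wedge t)\,p'(s\vee t)\ge p(s)\,p'(t)$ for all $s,t$, then $\int\phi p\le\int\phi p'$ for every bounded nondecreasing $\phi$.

Let $Q^r_{D,b}$ be defined by \eqref{eq:gibbs} with $t_\emptyset=r<\min b$. If $r\le r'$ and $b\le b'$, then the densities of $Q^r_{D,b}$ and $Q^{r'}_{D,b'}$ satisfy Preston's condition. Indeed, the exponent is linear, and the constraints are preserved by the minimum and the maximum respectively. Also, $Q^\eps_{D,b+\eps}$ is the translate of $Q^0_{D,b}$ by $\eps$ in each coordinate. With $\eps=\max|b_x-b_x'|$ we get
\[
Q^0_{D,b'}\phi\le Q^\eps_{D,b+\eps}\phi\le Q^0_{D,b}\phi+\eps .
\]
Now exchange $b$ and $b'$.
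\end{proof}

The next two lemmas connect the birth times with the discrete chain.

\begin{lemma}\label{lem:inclusion}
If the model does not explode, then $\cT\subset\cB$. The tail $\sigma$-algebra of $(\Upsilon(t))_{t\ge0}$ is also contained in $\cB$.
\end{lemma}

\begin{proof}
Let $F$ be bounded and $\cT$-measurable. By the Markov property and martingale convergence, $F=\lim_n h(T_n)$ for a function $h$. Fix a finite tree $D$. For all large $n$, the tree $T_n$ consists of $D$ and the $n-|D|$ earliest vertices outside $D$. Hence $F$ is measurable with respect to $(\tau_x)_{x\notin D}$.

In continuous time, use in the same way that $\Upsilon(t)=D\cup\{x\notin D:\tau_x\le t\}$ for all large $t$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $X$ be a function of the chain $(T_n)$, and let $U$ be a real random variable such that $U-\sigma_1$ is a function of $(\sigma_x)_{x\ne1}$. If $\cT\subset\sigma(X,U)$, then $\cT\subset\sigma(X)$.
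\end{lemma}

\begin{proof}
Let $F=h(X,U)$ be $\cT$-measurable, with $h$ bounded. The triple $(F,X,U-\sigma_1)$ is independent of $\sigma_1$. By Fubini's theorem, almost surely $h(X,s)=F$ for Lebesgue-almost every $s>U-\sigma_1$. Hence $F=\lim_{r\to\infty}\int_r^{r+1}h(X,s)\dd s$.
\end{proof}

\subsection{Noisy Observation of the Birth Times}\label{sec:noisy}

The central result of the paper is the following.

\begin{proposition}\label{prop:main}
Let $w$ be any weight function. Let $\xi$ be a function of $(\sigma_y)_{y\neq\emptyset}$ with $\EE e^{c|\xi|}<\infty$ for some $c>0$, and put $Y_x=\tau_x+\xi^x$. Then
\[
\cB\subset\sigma(Y_x:x\in\cN).
\]
\end{proposition}

Fix such a $\xi$ until the end of Section~\ref{sec:coupling}. The first step is to regularize the error.

\begin{lemma}\label{lem:smooth}
There is a random variable $\eta$, independent of $\xi$, such that $\zeta=\xi+\eta$ has a finite exponential moment $\EE e^{c'|\zeta|}$, $c'>0$, and a density $\pi$ that is positive, bounded, twice continuously differentiable and log-concave.
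\end{lemma}

The proof is in Section~\ref{sec:smooth}. Let $(\eta_x)$ be independent copies of $\eta$, independent of the tree. For integers $n>m\ge2$, we observe the vector $Z=(Z_x)_{x\in A}$, where
\[
A=\{x:|x|=n\text{ and all letters of $x$ are at most }m\},\qquad Z_x=Y_x+\eta_x .
\]
The set $A$ is finite and disjoint from $D_m$. The errors $Z_x-\tau_x$, $x\in A$, are independent, have density $\pi$, and are independent of $(\tau_y)_{|y|\le n}$.

We now describe the conditional law of $(\tau_x)_{x\in D_m}$ given $Z$. For $x\ne\emptyset$, let $L_x(t)$ and $J_x(t)$ be the likelihoods of the observations in $A\cap\cN[x]$ given $\tau_x=t$ and given $\tau_{x^-}=t$, respectively. Both are identically $1$ if $A\cap\cN[x]$ is empty. They are defined for all real $t$ by the finite recursion
\begin{equation}\label{eq:recursion}
L_x(t)=\pi(Z_x-t)^{\ind\{x\in A\}}\prod_{y:\,y^-=x}J_y(t),\qquad
J_x(t)=\int_0^\infty a_xe^{-a_xu}L_x(t+u)\dd u .
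\end{equation}
Marginals of log-concave functions are log-concave \cite{Pk}. By induction, $L_x$ and $J_x$ are therefore positive, bounded, continuously differentiable and log-concave. Since $J_x'=a_x(J_x-L_x)$, the function
\[
V_x(t):=a_x\frac{L_x(t)}{J_x(t)}=a_x-(\log J_x)'(t)
\]
is positive, continuous and \emph{nondecreasing}.

By Bayes' formula, given $Z$ the birth times in $D_m$ form a Markov chain along the successor relation. Specifically, condition on $Z$ and on the birth times in a finite tree $G\subset D_m$. If $x\in\partial G\cap D_m$ and $\tau_{x^-}=t$, then $\tau_x$ has density proportional to $p_x(r)=e^{-a_xr}L_x(r)$ on $(t,\infty)$. Write $P_{x,t}$ for this law and $E_{x,t}$ for its expectation. Then
\begin{equation}\label{eq:hazard}
P_{x,t}(\tau_x>r)=\exp\Big(-\int_t^rV_x(u)\dd u\Big),\qquad r\ge t,
\end{equation}
so $V_x$ is the conditional hazard rate of the birth of $x$.

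We need two identities for $x\in D_m\setminus\{\emptyset\}$. By \eqref{eq:recursion},
\[
\psi_x:=-(\log p_x)'=c_x+\sum_{y:\,y^-=x}V_y .
\]
Since $p_x$ vanishes at $+\infty$, we have $p_x(t)=\int_t^\infty\psi_xp_x$. Dividing by $\int_t^\infty p_x$ gives
\begin{equation}\label{eq:harmonic}
V_x(t)=E_{x,t}\,\psi_x(\tau_x)=c_x+E_{x,t}\sum_{y:\,y^-=x}V_y(\tau_x).
\end{equation}
Also, given $\tau_{x^-}$, the quotient $L_x(\tau_{x^-})/J_x(\tau_{x^-})$ is a likelihood ratio with the true density of the observations in the denominator. Hence
\begin{equation}\label{eq:mean}
\EE V_x(\tau_{x^-})=a_x .
\end{equation}

The rates $a_x$ may be arbitrarily large or small, so uniform estimates are available only at certain vertices. Call $x$ \emph{standard} if its last letter is $1$ or $2$.

\begin{lemma}\label{lem:good}
For all $\eps,\delta>0$ there are positive constants $R,B,c,\ell$ with the following property. If $m\ge2$, $n\ge m+\ell$ and $x\in D_m$ is standard, then with probability at least $1-\delta$ the time $t=\tau_{x^-}$ satisfies
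\begin{equation}\label{eq:good}
V_x(t)\le R,\qquad V_x(t+B)\ge R+2,\qquad V_x(t+\eps)-V_x(t)\ge c .
\end{equation}
\end{lemma}

The proof is in Section~\ref{sec:good}. We call $x$ \emph{good} if \eqref{eq:good} holds. The function $V_x(\tau_{x^-}+\cdot)$ depends only on the differences $Z_y-\tau_{x^-}$, $y\in A\cap\cN[x]$. These are functions of the variables $\sigma_z$ and $\eta_z$ with $z\in\cN[x]$. Thus vertices with disjoint branches are good independently of each other.

\subsection{The Coupling}\label{sec:coupling}

\begin{proposition}\label{prop:coupling}
Let $\eps>0$ and $k\ge1$. For every sufficiently large $m$ there are $n>m$ and a coupling of $Z$ with two vectors $\tau,\tau'$ indexed by $D_m$, such that:
\begin{enumerate}
\item both $(Z,\tau)$ and $(Z,\tau')$ have the joint law of the observations and the birth times in $D_m$;
\item the restrictions of $\tau$ and $\tau'$ to $D_k$ are conditionally independent given $Z$;
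\item $\PP\big(\max_{d(x)=m}|\tau_x-\tau_x'|>\eps\big)\le\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R,B,c,\ell$ from Lemma~\ref{lem:good} with $\delta=2^{-20}$. Let $m>k$, and choose $n\ge m+\ell$. We call $|\tau_x-\tau'_x|$ the \emph{gap} at $x$.

\emph{Step 1: construction.} Sample $Z$, and then take two independent samples of the birth times in $D_k$ from their conditional law given $Z$. Treat the vertices of $D_m\setminus D_k$ one by one, in order of increasing depth. At the vertex $x$, let $t\le t'$ be the two birth times of $x^-$. We choose the corresponding birth times $r,r'$ of $x$ as follows, using fresh randomness.
\begin{itemize}
\item If $t'-t\le\eps$, take an exponential variable $E$ of rate $1$ and solve
\[
\int_t^rV_x=\int_{t'}^{r'}V_x=E .
\]
Since $V_x$ is positive and nondecreasing, $0\le r'-r\le t'-t$.
\item If $t'-t>\eps$, sample $r$ from $P_{x,t}$. If $r>t'$, put $r'=r$. Otherwise sample $r'$ from $P_{x,t'}$.
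\end{itemize}
By \eqref{eq:hazard}, in both cases $r$ has law $P_{x,t}$ and $r'$ has law $P_{x,t'}$. This gives the first two properties. In both cases $r\le r'$. Moreover, a gap of at most $\eps$ at $x^-$ leads to a gap of at most $\eps$ at $x$.

\emph{Step 2: a martingale.} Let $G_j$ be the tree on which the birth times have been chosen after $j$ steps, so that $G_0=D_k$. Put
\[
\omega_x=\big|V_x(\tau_{x^-})-V_x(\tau'_{x^-})\big|,\qquad N_j=\sum_{x\in\partial G_j}\omega_x .
\]
Let $\mathcal H_j$ be generated by $Z$ and the two vectors on $G_j$. The step that treats $x$ replaces $\omega_x$ by the sum of $\omega_y$ over the successors $y$ of $x$. Since $r\le r'$ and all the hazard rates are nondecreasing, \eqref{eq:harmonic} shows that the conditional expectation of this sum is
\[
E_{x,t'}\sum_yV_y(\tau_x)-E_{x,t}\sum_yV_y(\tau_x)=V_x(t')-V_x(t)=\omega_x .
\]
Thus $(N_j)$ is a nonnegative martingale, and $\EE N_0\le2W(D_k)$ by \eqref{eq:mean}.

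Call $x\in D_m\setminus D_k$ \emph{useful} if it is good for both $\tau$ and $\tau'$, and the gap at $x^-$ exceeds $\eps$. This is known before $x$ is treated. For a useful $x$, \eqref{eq:good} gives
\[
\omega_x\ge V_x(t+\eps)-V_x(t)\ge c,\qquad V_x(t')\le R<V_x(t+B).
\]
In particular $t'<t+B$. So with conditional probability at least $e^{-RB}$ we have $r>t'$. In that case $r=r'$, and the martingale drops by $\omega_x\ge c$.

The function $e^{-u}-1+u$ is nonnegative, and it is at least $c^2/2$ for $u\le-c$. Apply it to $u=N_j-N_{j-1}$, which has conditional mean zero. With $\kappa=e^{-RB}c^2/2$ we obtain
\[
\EE\big(e^{-N_j}-e^{-N_{j-1}}\mid\mathcal H_{j-1}\big)\ge\kappa\,e^{-N_{j-1}}\ind\{\text{step $j$ treats a useful vertex}\}.
\]
The expectations of the left-hand sides sum to at most $1$. Let $U$ be the number of useful vertices. Splitting according to whether $\max_jN_j>\rho$, and using the maximal inequality, we get
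\begin{equation}\label{eq:few}
\PP(U\ge u)\le\frac{2W(D_k)}{\rho}+\frac{e^\rho}{\kappa u}\qquad\text{for all }\rho,u>0 .
\end{equation}
This bound does not depend on $m$.

\emph{Step 3: a surviving gap produces many useful vertices.} Consider a path $\emptyset=x_0,x_1,\dots,x_m$ in which each vertex is a successor of the previous one. For $k\le i<m$, a successor of $x_i$ other than $x_{i+1}$ is called a \emph{side vertex}. Side vertices belong to $D_m\setminus D_k$ and have disjoint branches.

Among any two consecutive indices $i,i+1$ in this range, at least one has a standard side vertex. Indeed, if $x_{i+1}\ne x_i1$, then $x_i1$ is such a vertex. If $x_{i+1}=x_i1$, then $x_{i+1}$ has the two standard successors $x_i11$ and $x_i2$, and one of them is a side vertex. So for large $m$ every path has at least $s=\lceil m/3\rceil$ standard side vertices. Fix $s$ of them for each path.

By independence, the probability that at least $s/4$ of these vertices fail to be good for $\tau$ is at most $2^s\delta^{s/4}=2^{-4s}$. The same is true for $\tau'$. There are at most $2^m\le2^{3s}$ paths. Hence, outside an event of probability $2^{1-s}$, every path has at least $s/2$ side vertices that are good for both vectors.

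If the gap at $x_m$ exceeds $\eps$, then by Step~1 so do the gaps at $x_k,\dots,x_{m-1}$, and all these side vertices are useful. Therefore
\[
\PP\Big(\max_{d(x)=m}|\tau_x-\tau'_x|>\eps\Big)\le2^{1-s}+\PP(U\ge s/2).
\]
By \eqref{eq:few}, letting first $m\to\infty$ and then $\rho\to\infty$, the right-hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By density, it suffices to show that $F=\EE(\phi(\tau)\mid\cB)$ is a function of $(Y_x)$ for each test function $\phi$. The variables
\[
F_m=\EE\big(\phi(\tau)\mid\tau_x:d(x)\ge m\big)
\]
converge to $F$ in $L^1$. For large $m$, Lemma~\ref{lem:lipschitz} with $D=D_{m-1}$ shows that $F_m$ is a $1$-Lipschitz function of $(\tau_x)_{d(x)=m}$ with values in $[0,1]$.

Fix $\eps>0$. Choose $k$ and a function $g$ of $(\tau_x)_{x\in D_k}$ with $\|F-g\|_1\le\eps$. Take $m$ so large that $\|F_m-F\|_1\le\eps$ and Proposition~\ref{prop:coupling} applies. In that coupling $\EE|F_m(\tau)-F_m(\tau')|\le2\eps$, and hence
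\[
\EE|g(\tau)-g(\tau')|\le6\eps .
\]
Given $Z$, the variables $g(\tau)$ and $g(\tau')$ are independent and identically distributed. By Jensen's inequality, $\|g-\EE(g\mid Z)\|_1\le6\eps$, so
\[
\|F-\EE(g\mid Z)\|_1\le7\eps .
\]
Now $\EE(g\mid Z)$ is a function of $(Y_x)$ and of $(\eta_x)$, and $(\eta_x)$ is independent of the tree. Integrating over $(\eta_x)$ gives a function of $(Y_x)$ alone within distance $7\eps$ of $F$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Identification of the Boundary}

It remains to find suitable variables $\xi$. For Theorem~\ref{thm:measure} we use the times $S_n$, and for Theorem~\ref{thm:lag} we use averages of birth times. The following two lemmas hold for every weight function. They are proved in Sections~\ref{sec:tight} and~\ref{sec:average}.

\begin{lemma}\label{lem:tight}
There are $c,C>0$ such that for all $n$
\[
\EE e^{c|S_n-\EE S_n|}\le C,\qquad \EE S_{2n}\le\EE S_n+C .
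\]
\end{lemma}

\begin{lemma}\label{lem:average}
The averages $M_j=2^{-j}\sum_{y\in\{1,2\}^j}(\tau_y-\EE\tau_y)$ converge almost surely. Moreover, $\sup_j\EE e^{\beta M_j}<\infty$ for every real $\beta<\min(w(0),w(1))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Clearly $\sigma(\mu)\subset\cT$. The model does not explode: the birth times of $1,11,111,\dots$ tend to infinity, so after an explosion some vertex would be missing from $T_\infty$ and would have share zero.

Put $f(u)=S_{\lceil e^u\rceil}$ for $u\in\RR$. By Lemma~\ref{lem:tight}, the variance of $f(u)$ and the increments $\EE f(u+1)-\EE f(u)$ are bounded. Chebyshev's inequality and the Borel--Cantelli lemma along the integers, together with the monotonicity of $f$, give almost surely
\[
f(u+v)-\EE f(u)=o(u)\qquad(u\to\infty),
\]
uniformly for bounded $v$. Since $\EE f(u)=O(u)$, we can choose $u_j\to\infty$ such that $\EE f(u_j)/u_j$ converges to some $\gamma\in[0,\infty)$. Then almost surely, for every $v\in\RR$,
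\begin{equation}\label{eq:cesaro}
\frac1{u_j}\int_0^{u_j}\big(f(u+v)-f(u)\big)\dd u=\frac1{u_j}\int_{u_j}^{u_j+v}f(u)\dd u+o(1)\to\gamma v .
\end{equation}

At time $\tau_x+f^x(u)$ the vertex $x$ has $\lceil e^u\rceil$ descendants, so the whole tree has $e^{u-\log\Delta_x+o(1)}$ vertices. Hence for every $\eps>0$ and all large $u$,
\[
f(u-\log\Delta_x-\eps)\le\tau_x+f^x(u)\le f(u-\log\Delta_x+\eps).
\]
Put $\xi_j=u_j^{-1}\int_0^{u_j}(f(u)-\EE f(u))\dd u$. Combining the last display with \eqref{eq:cesaro}, we obtain
\begin{equation}\label{eq:lagshare}
\tau_x+\xi_j^x-\xi_j\to-\gamma\log\Delta_x\qquad\text{almost surely.}
\end{equation}

The sequence $(\xi_j)$ is bounded in $L^2$, so it has a weakly convergent subsequence. By Mazur's lemma there are deterministic finite convex combinations of $\{\xi_i:i\ge j\}$ that converge in $L^2$ as $j\to\infty$. Along a further subsequence they converge almost surely. Call the limit $\xi$. By Lemma~\ref{lem:tight}, Jensen's inequality and Fatou's lemma, $\EE e^{c|\xi|}<\infty$. The same combinations of the $\xi_i^x$ converge almost surely to $\xi^x$, so \eqref{eq:lagshare} yields
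\[
Y_x=\tau_x+\xi^x=\xi-\gamma\log\Delta_x .
\]
By Lemma~\ref{lem:inclusion} and Proposition~\ref{prop:main}, $\cT\subset\cB\subset\sigma(\mu,\xi)$.

For $u>0$ the variable $f(u)-\sigma_1$ is a function of $(\sigma_x)_{x\ne1}$, and therefore so is $\xi-\sigma_1$. Lemma~\ref{lem:shift} gives $\cT\subset\sigma(\mu)$. The examples follow from Section~\ref{sec:known} and \eqref{eq:delta}.
\end{proof}

\begin{remark}
Under \eqref{eq:malthus}, the tail $\sigma$-algebra of the continuous-time process is $\sigma(\mu,\Theta)$. Indeed, $S_n-(\log n)/\lambda^*$ converges to $\xi=-(\log\Theta)/\lambda^*$. By Lemma~\ref{lem:tight}, the sequence $\EE S_n-(\log n)/\lambda^*$ is then bounded, and $\xi$ has an exponential moment. For this $\xi$ we have $Y_x=-\log(\Theta\Delta_x)/\lambda^*$. Now apply Lemma~\ref{lem:inclusion} and Proposition~\ref{prop:main}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
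Take $\xi=\lim_jM_j$, which has an exponential moment by Lemma~\ref{lem:average} and Fatou's lemma. Then
\begin{equation}\label{eq:lagtime}
Y_x-Y_\emptyset=\lim_{j\to\infty}2^{-j}\sum_{y\in\{1,2\}^j}(\tau_{xy}-\tau_y).
\end{equation}

At least half of the vertices of a finite tree have at most one child, so $W(T_k)\ge\frac k2\min(w(0),w(1))$. Given the chain, $S_n-\sum_{k<n}1/W(T_k)$ is therefore a sum of independent centred variables with summable variances. It converges almost surely.

A vertex of generation at least $j$ is born after step $j$. Hence $\tau_y-C(y)$ converges to a single limit as $|y|\to\infty$, uniformly in $y$. So we may replace $\tau$ by $C$ in \eqref{eq:lagtime}. This shows that $\Lambda_x$ exists and equals $Y_x-Y_\emptyset$. The $j$-th average in \eqref{eq:lag} is a function of $(T_n)_{n\ge j}$, so $\Lambda_x$ is $\cT$-measurable.

By Lemma~\ref{lem:inclusion} and Proposition~\ref{prop:main}, $\cT\subset\sigma((\Lambda_x)_{x\in\cN},\xi)$. Since $\xi-\sigma_1$ is a function of $(\sigma_x)_{x\neq1}$, Lemma~\ref{lem:shift} completes the proof.
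\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Making the Error Log-concave}\label{sec:smooth}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\eta$ have density proportional to $\sech(\theta y)$, where $\theta>0$ is small. Then $\pi(y)$ is proportional to $\EE\sech\theta(y-\xi)$, and only its log-concavity needs proof. Differentiating twice gives
\[
(\log\pi)''(y)=\theta^2\Big(\Var_y\big(\tanh\theta(y-\xi)\big)-\EE_y\sech^2\theta(y-\xi)\Big).
\]
Here the subscript $y$ means that the law of $\xi$ is reweighted in proportion to $\rho=\sech\theta(y-\xi)/\sech\theta y$. It therefore suffices to show that
\begin{equation}\label{eq:concave}
\EE\Big[\rho\,\big(\tanh\theta(y-\xi)-\tanh\theta y\big)^2\Big]\le\EE\big[\rho\sech^2\theta(y-\xi)\big].
\end{equation}
For all real $a,b$ we have $e^{-|b|}\le\sech(a+b)/\sech a\le e^{|b|}$, and $\tanh'=\sech^2$. So the left-hand side of \eqref{eq:concave} is at most
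\[
\theta^2\sech^4(\theta y)\,\EE\big[\xi^2e^{5\theta|\xi|}\big],
\]
while the right-hand side is at least $\sech^2(\theta y)\,\EE e^{-3\theta|\xi|}$. As $\sech\le1$, inequality \eqref{eq:concave} holds for all $y$ once $\theta$ is small enough.
\end{proof}

\subsection{Tightness of the Time to Reach a Given Size}\label{sec:tight}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $n\ge2$. The variable $S_n$ has a continuous distribution function $\Phi$, because $\sigma_1$ is an independent summand. Let $m_n$ be a median. The variables $\tau_2,S_n^1,S_n^2$ are independent, and
\begin{equation}\label{eq:minmax}
S_n\le\tau_2+\min(S_n^1,S_n^2),\qquad S_{2n}\le\tau_2+\max(S_n^1,S_n^2).
\end{equation}
Choose $u$ with $\PP(\tau_2\le u)\ge3/4$. For $t\le m_n$, the first inequality gives
\[
\Phi(t+u)\ge\tfrac34\,\Phi(t)\big(2-\Phi(t)\big)\ge\tfrac98\,\Phi(t).
\]
Hence $\Phi(m_n-ju)\le(8/9)^j$ for all $j\ge1$.

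For the upper tail, consider the first $j$ of the vertices $2,12,112,\dots$. Their birth times are all bounded by a sum $\Sigma_j$ of $j$ independent copies of $\tau_2$. Their subtrees are independent copies of the process, independent of $\Sigma_j$. Therefore
\[
\PP(S_n>m_n+2j\,\EE\tau_2)\le\PP(\Sigma_j>2j\,\EE\tau_2)+2^{-j},
\]
and the right-hand side decays exponentially in $j$.

Thus $S_n-m_n$ has exponential tails, uniformly in $n$, which proves the first claim. The second claim follows from the first and from the second inequality in \eqref{eq:minmax}.
\end{proof}

\subsection{Averages of Birth Times}\label{sec:average}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
We have
\[
M_j=\sum_z\kappa_z(\sigma_z-\EE\sigma_z),
\]
where $z$ runs over the nonempty words in the letters $1,2$ of length at most $j$, and
\[
\kappa_{y1}=2^{-|y|},\qquad\kappa_{y2}=2^{-|y|-1}.
\]
Summing over all such words of any length gives $\sum_z\kappa_z^2=5/2$. Each $\sigma_z$ has rate $w(0)$ or $w(1)$. So $(M_j)$ is a martingale bounded in $L^2$.

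For fixed $\beta<\min(w(0),w(1))$, Taylor's formula gives
\[
\log\EE e^{\beta\kappa(\sigma_z-\EE\sigma_z)}\le C_\beta\kappa^2\qquad(0\le\kappa\le1).
\]
Summing over $z$ proves the second claim.
\end{proof}

\subsection{Standard Vertices Are Usually Good}\label{sec:good}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Write
\[
\sigma=\sigma_x,\qquad v(u)=V_x(\tau_{x^-}+u),\qquad\psi(u)=\psi_x(\tau_{x^-}+u),
\]
and let $\cZ$ be generated by $Z$ and $\tau_{x^-}$. Given $\cZ$, the variable $\sigma$ has hazard rate $v$, and its density $q$ satisfies $q(0)=v(0)$ and $-(\log q)'=\psi$. Since $x$ is standard, $a_x\in\{w(0),w(1)\}$. Also, $\psi$ is nondecreasing and $\psi\ge c_x\ge-b$, where $b=w(0)+w(1)+w(2)$. None of the constants chosen below depends on $m$, $n$ or $x$.

\emph{Step 1: bounds on $v(0)$.} By \eqref{eq:mean} and Markov's inequality, we can choose $R$ with $\PP(v(0)>R)\le\delta/4$.

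Next choose $u_0$ with $\PP(\sigma>u_0)\le\delta/8$, and put $r=(2u_0e^{bu_0})^{-1}$. Since $q(u)\le v(0)e^{bu}$, on the event $\{v(0)<r\}$ we have $\PP(\sigma>u_0\mid\cZ)\ge1/2$. Hence $\PP(v(0)<r)\le\delta/4$.

\emph{Step 2: the hazard rate becomes large.} Let $j=n-|x|$, so that $j\ge\ell$. The vertices $xy$ with $y\in\{1,2\}^j$ belong to $A$. Thus
\[
H=2^{-j}\sum_{y\in\{1,2\}^j}\big(Z_{xy}-\tau_{x^-}-\EE\tau_y-\EE\zeta\big)
\]
is $\cZ$-measurable. We have
\[
H=\sigma+M_j^x+\bar\zeta_j ,
\]
where $\bar\zeta_j$ is the average of $2^j$ independent copies of $\zeta-\EE\zeta$, and the three terms are independent. The second moment of $H$ is uniformly bounded, so we can choose $u_1$ with $\PP(H>u_1)\le\delta/4$.

Put $\beta=R+3$. Choose an integer $\ell\ge1$ so large that $\EE e^{-\beta\bar\zeta_\ell}<\infty$. By Jensen's inequality, $\EE e^{-\beta\bar\zeta_j}\le\EE e^{-\beta\bar\zeta_\ell}$ for $j\ge\ell$. Together with Lemma~\ref{lem:average}, this gives $\EE e^{-\beta(H-\sigma)}\le C$ for a constant $C$.

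On the event $\{v(B)<R+2\}$ we have $\PP(\sigma>B\mid\cZ)\ge e^{-(R+2)B}$. Therefore
\begin{align*}
\PP\big(v(B)<R+2,\ H\le u_1\big)&\le e^{(R+2)B}\,\PP(\sigma>B,\ H\le u_1)\\
&\le e^{(R+2)B}\,\PP(H-\sigma\le u_1-B)\le Ce^{\beta u_1-B}.
\end{align*}
Choose $B$ so that the last expression is at most $\delta/4$. We have now shown that, with probability at least $1-\delta$,
\begin{equation}\label{eq:three}
r\le v(0)\le R,\qquad v(B)\ge R+2 .
\end{equation}

\emph{Step 3: the hazard rate increases immediately.} We show that \eqref{eq:three} implies
\[
v(\eps)-v(0)\ge c:=(1-e^{-\eps r})\,e^{-(R+2)B}.
\]
This is clear if $v(\eps)\ge R+1$. Otherwise there is $u_*\in(\eps,B]$ with $v(u_*)=R+2$.

In the rest of the proof, probabilities and expectations are conditional on $\cZ$. By \eqref{eq:harmonic}, $v(u)=\EE(\psi(\sigma)\mid\sigma>u)\ge\psi(u)$. Splitting the expectation for $v(0)$ at $\eps$ gives
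\[
v(0)\le\PP(\sigma\le\eps)\,\psi(\eps)+\PP(\sigma>\eps)\,v(\eps).
\]
Consequently
\[
v(\eps)-v(0)\ge\PP(\sigma\le\eps)\big(v(\eps)-\psi(\eps)\big)\ge(1-e^{-\eps r})\big(v(\eps)-\psi(\eps)\big).
\]
Finally, since $\psi$ is nondecreasing and $\psi(\eps)\le v(\eps)<R+1$,
\begin{align*}
v(\eps)-\psi(\eps)&=\EE\big(\psi(\sigma)-\psi(\eps)\mid\sigma>\eps\big)\\
&\ge\PP(\sigma>u_*\mid\sigma>\eps)\big(v(u_*)-\psi(\eps)\big)\ge e^{-(R+2)B}.\qedhere
\end{align*}
\end{proof}

\section{The Explosive Case}\label{sec:explosive}

When the model explodes, the discrete chain sees only the births before $S_\infty$. These accumulate along a single path of successors, so Lemma~\ref{lem:lipschitz} can be applied directly.

\begin{proof}[Proof of Theorem~\ref{thm:explosive}]
The final tree $T_\infty=\{x:\tau_x<S_\infty\}$ is $\cT$-measurable, so we only need to prove $\cT\subset\sigma(T_\infty)$.

\emph{Step 1: the path to the explosion.} For $x\ne\emptyset$, let $e_x\in[S_\infty,\infty]$ be the infimum of the times by which infinitely many vertices of $\cN[x]$ are born. If $T_\infty\cap\cN[x]$ is infinite, then $e_x=S_\infty$. If $x$ and $y$ have disjoint branches, then $\sigma_x$ is an independent summand of $e_x$ and has no effect on $e_y$. Hence $\PP(e_x=e_y<\infty)=0$.

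It follows that for each $k\ge1$ there is almost surely exactly one vertex $x_k$ of depth $k$ for which $T_\infty\cap\cN[x_k]$ is infinite. These vertices form a path of successors. Only finitely many vertices are born before any time $t<S_\infty$, so $\tau_{x_k}\uparrow S_\infty$.

The set $G_k=T_\infty\setminus\cN[x_k]$ is a finite tree, and $x_k\in\partial G_k$. Define the decreasing $\sigma$-algebras
\[
\cF_k=\sigma\big(T_\infty,\ (\tau_y)_{y\in T_\infty\setminus G_k}\big),\qquad\cF_\infty=\bigcap_k\cF_k .
\]
For all large $n$, the tree $T_n$ consists of $G_k$ and the $n-|G_k|$ earliest vertices of $T_\infty\setminus G_k$. As in Lemma~\ref{lem:inclusion}, we conclude that $\cT\subset\cF_\infty$.

\emph{Step 2: the conditional law given $\cF_k$.} Fix a finite tree $G$ and a vertex $x\in\partial G$ of depth $k$. Up to a null set, the event $\{G_k=G,\ x_k=x\}$ is
\[
\big\{e_x<\infty,\quad\tau_z<e_x\text{ for }z\in G,\quad\tau_y\ge e_x\text{ for }y\in\partial G\setminus\{x\}\big\}.
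\]
On this event $S_\infty=e_x$. Condition on the event and on all the birth times in $\cN[x]$; this determines $e_x$ and $T_\infty$. Integrating out $\tau_y$, for $y\in\partial G\setminus\{x\}$, gives the factor $e^{-a_y(e_x-t_{y^-})}\ind\{t_{y^-}<e_x\}$. The conditional density of the birth times in $G$ is therefore proportional to \eqref{eq:gibbs}, with $b_x=\tau_x$ and $b_y=e_x$ for the other $y\in\partial G$.

This law depends only on $\cF_k$-measurable quantities. So, given $\cF_k$, the birth times in $G_k$ have law $Q_{G_k,b}$, where $b_{x_k}=\tau_{x_k}$ and all the other coordinates of $b$ equal $S_\infty$.

\emph{Step 3: passage to the limit.} Let $\phi$ be a test function on a finite tree $D$, and put $F=\ind\{D\subset T_\infty\}\,\phi(\tau)$. If $k$ exceeds the depth of every vertex of $D$, then $D\subset T_\infty$ implies $D\subset G_k$. Let $b^*$ be the vector with all coordinates equal to $S_\infty$. By Lemma~\ref{lem:lipschitz},
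\[
\Big|\EE(F\mid\cF_k)-\ind\{D\subset T_\infty\}\,Q_{G_k,b^*}\phi\Big|\le S_\infty-\tau_{x_k}\to0 .
\]
The subtracted term is a function of $(T_\infty,S_\infty)$. Hence so is $\EE(F\mid\cF_\infty)=\lim_k\EE(F\mid\cF_k)$.

The variables $F$ of this form generate $\cF_1$, and they are closed under multiplication up to constant factors. So they span a dense subspace of $L^1(\cF_1)$. It follows that
\[
\cT\subset\cF_\infty\subset\sigma(T_\infty,S_\infty).
\]
Since $S_\infty-\sigma_1$ is a function of $(\sigma_x)_{x\ne1}$, Lemma~\ref{lem:shift} gives $\cT\subset\sigma(T_\infty)$.
\end{proof}

\section{Outlook}

Two questions are left open. The first concerns unordered trees. Their tail $\sigma$-algebra is contained in $\cT$, so under the hypothesis of Theorem~\ref{thm:measure} every tail statistic of the unordered tree is a function of $\mu$. We have not proved that it is a function of the isomorphism class of the tree weighted by $\mu$. Forgetting the order turns the products in \eqref{eq:recursion} into sums over permutations, and such sums need not be log-concave.

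The second concerns the full Doob--Martin boundary, which also describes the ways of conditioning the tree on atypical behaviour. We have identified the boundary only up to null sets. Differentiating \eqref{eq:recursion} shows that, away from the observed vertices, the hazard rates solve
\[
(\log V_x)'=V_x-c_x-\sum_{y:\,y^-=x}V_y .
\]
A natural next step is to classify the positive nondecreasing solutions of this system on the whole tree.

\end{document}
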